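\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Large cliques in the full range of the Fu--Ren incidence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
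\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Fu and Ren found the sharp bound $\delta^{-f(s,t)}$ for the number of incidences between a Katz-Tao $(\delta,s)$-set of points and a Katz-Tao $(\delta,t)$-set of lines in $\R^2$. For $s,t\leq 1$, Orponen and Yi proved that configurations close to this bound contain large cliques. We extend their theorem to the whole non-trivial range $|s-t|<1$, $s+t<3$, and show that it fails when $s,t>1$ and $s+t\geq 3$. The loss in the conclusion is an explicit linear function of the loss in the hypothesis. The main ingredient is the Szemer\'edi-Trotter type bound $\delta^{-2(s+t)/3}$, which we prove for all $s+t\leq 3$ under two-ends conditions on both the points and the lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the structure of planar sets of points and lines which have nearly as many $\delta$-discretised incidences as their dimensions allow. We use the framework of Orponen and Yi \cite{OY}. The space $\mathcal{A}(2)$ of lines in $\R^2$ carries its usual metric, $\R^2\times\mathcal{A}(2)$ carries the maximum metric, and $|\cdot|_\delta$ is the $\delta$-covering number, where $\delta\in 2^{-\N}$. For $P\subset\R^2$ and $\cL\subset\mathcal{A}(2)$, put $\cI(P,\cL)=\{(p,\ell)\in P\times\cL : p\in\ell\}$.

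\begin{definition}
A product $P\times\cL$ is a \emph{$(\delta,\kappa)$-clique} if $|\cI(P,\cL)|_\delta\geq\kappa|P|_\delta|\cL|_\delta$. A set $X$ of points or of lines is a \emph{Katz-Tao $(\delta,s,C)$-set} if $|X\cap B|_\delta\leq C(r/\delta)^s$ for all balls $B$ of radius $r\in[\delta,1]$.
\end{definition}

Write $\bar s=\min\{s,1\}$, $\bar t=\min\{t,1\}$, and
\[ \Omega=\{(s,t)\in(0,2)^2 : |s-t|<1,\ s+t<3\}. \]
For $s,t\in(0,2]$, define
\[ f(s,t)=\begin{cases} (s\bar s+\bar s\bar t+t\bar t)/(\bar s+\bar t), & (s,t)\in\Omega,\\ 1+\min\{s,t\}, & |s-t|\geq1,\\ s+t-1, & s+t\geq3.\end{cases} \]

\begin{thm}[Fu and Ren \cite{FR}]\label{t:FR}
If $P\subset[0,1]^2$ is a Katz-Tao $(\delta,s,C)$-set and $\cL$ is a Katz-Tao $(\delta,t,C)$-set, then $|\cI(P,\cL)|_\delta\lesssim_{C,\epsilon}\delta^{-\epsilon-f(s,t)}$ for all $\epsilon>0$. The exponent $f(s,t)$ is sharp.
\end{thm}

The main theorem of \cite{OY} says that, for $s,t\leq1$, a configuration with $\delta^{\epsilon-f(s,t)}$ incidences contains a $(\delta,\delta^u)$-clique with at least $\delta^{u-s^2/(s+t)}$ points and $\delta^{u-t^2/(s+t)}$ lines, provided that $\epsilon$ is small enough in terms of $s,t,u$. The proof takes $\epsilon$ exponentially small in $1/u$, and the range $\max\{s,t\}>1$ is left there as an open problem.

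Our main result covers all of $\Omega$, with $\epsilon$ proportional to $u$. Let $c(s,t)=c(t,s)$ be given, for $s\leq t$, by
\begin{equation}\label{def:c}
c(s,t)=\begin{cases} \dfrac{s^2t}{(s+t)(s+2t)}, & s\leq t\leq1,\\[3mm] \dfrac{s(1+s-t)}{(s+1)(s+2)}, & s\leq1\leq t,\\[3mm] \dfrac{3-s-t}{6}, & 1\leq s\leq t.\end{cases}
\end{equation}
On $\Omega$, this function is continuous and takes values in $(0,\tfrac16]$.

\begin{thm}\label{main}
Let $(s,t)\in\Omega$, $u\in(0,1]$, and $\epsilon=c(s,t)u/5$. The following holds for all $\delta\leq\delta_0(s,t,u)$. Suppose that $P\subset[0,1]^2$ is a Katz-Tao $(\delta,s,\delta^{-\epsilon})$-set, $\cL\subset\mathcal{A}(2)$ is a Katz-Tao $(\delta,t,\delta^{-\epsilon})$-set, and
\begin{equation}\label{many} |\cI(P,\cL)|_\delta\geq\delta^{\epsilon-f(s,t)}. \end{equation}
Then $P\times\cL$ contains a $(\delta,\delta^u)$-clique $P'\times\cL'$ such that
\begin{equation}\label{sizes} |P'|_\delta\geq\delta^{u+t-f(s,t)}\quad\text{and}\quad|\cL'|_\delta\geq\delta^{u+s-f(s,t)}. \end{equation}
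Moreover, $\dist(p,\ell)\leq C\delta$ for all $(p,\ell)\in P'\times\cL'$, where $C$ is absolute.
\end{thm}

For $s,t\leq1$, the sizes in \eqref{sizes} are those of \cite{OY}. For $s,t\geq1$ they are $\delta^{u-(1+s-t)/2}$ and $\delta^{u-(1+t-s)/2}$. In this case the clique consists, up to factors $\delta^{O(u)}$, of a solid $\delta\times\delta^{(1+t-s)/2}$ rectangle and all the lines running along it.

\begin{remark}\label{r:trivial}
For $|s-t|\geq1$, the conclusion holds with $\epsilon=u/3$ for a trivial reason. If $t\geq s+1$, then by \eqref{many} some $\delta$-square $Q$ satisfies $|\cI(P\cap Q,\cL)|_\delta\gtrsim\delta^{2\epsilon-1}$, and we take $P\cap Q$ and the lines of $\cL$ meeting it. The case $s\geq t+1$ is dual.
\end{remark}

The cliques cover all the incidences, apart from a set which is smaller than the Fu-Ren bound by a power of $\delta$.

\begin{cor}\label{c:cover}
Under the hypotheses of Theorem \ref{main}, there are $(\delta,\delta^u)$-cliques $P_j\times\cL_j\subset P\times\cL$, $1\leq j\leq n$, which satisfy \eqref{sizes} and
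\[ \Big|\cI(P,\cL)\setminus\bigcup_{j}(P_j\times\cL_j)\Big|_\delta<\delta^{\epsilon-f(s,t)},\qquad \sum_j|P_j|_\delta|\cL_j|_\delta\leq\delta^{-u}|\cI(P,\cL)|_\delta. \]
\end{cor}

Orponen and Yi \cite[Section 1.1]{OY} also ask whether, for $s=t=1$, the Katz-Tao condition on $\cL$ can be replaced by $|\cL|_\delta\leq\delta^{-1}$. It cannot be dropped, but any exponent below $2$ is enough.

\begin{cor}\label{c:question}
Let $t\in[1,2)$, $u\in(0,1]$, $\epsilon=(2-t)u/30$, and $\delta\leq\delta_0(t,u)$. Let $P\subset[0,1]^2$ be a Katz-Tao $(\delta,1,\delta^{-\epsilon})$-set, and let $\cL$ be a Katz-Tao $(\delta,t,\delta^{-\epsilon})$-set with $|\cL|_\delta\leq\delta^{-1}$. If $|\cI(P,\cL)|_\delta\geq\delta^{\epsilon-3/2}$, then $P\times\cL$ contains a $(\delta,\delta^u)$-clique $P'\times\cL'$ with $|P'|_\delta,|\cL'|_\delta\geq\delta^{u-1/2}$.
\end{cor}

The ranges of the exponents in these results are optimal:

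\begin{proposition}\label{p:examples}
The following examples exist for all small $\delta$.
\begin{enumerate}
\item[(a)] For $s,t\in(1,2]$ and $u=\min\{s-1,t-1\}/8$: a Katz-Tao $(\delta,s,O(1))$-set $P\subset[0,1]^2$ and a Katz-Tao $(\delta,t,O(1))$-set $\cL$ such that $|\cI(P,\cL)|_\delta\gtrsim\delta^{1-s-t}$, but no $(\delta,\delta^u)$-clique in $P\times\cL$ satisfies \eqref{sizes}.
\item[(b)] For $u=1/16$: a Katz-Tao $(\delta,1,O(1))$-set $P\subset[0,1]^2$ and a set $\cL$ such that $|\cL|_\delta\leq\delta^{-1}$ and $|\cI(P,\cL)|_\delta\gtrsim\delta^{-3/2}$, but no $(\delta,\delta^u)$-clique $P'\times\cL'\subset P\times\cL$ has $|P'|_\delta,|\cL'|_\delta\geq\delta^{u-1/2}$.
\end{enumerate}
\end{proposition}

Theorem \ref{main}, Remark \ref{r:trivial} and part (a) settle the matter for all $(s,t)\in(0,2]^2$: near-extremal configurations must contain cliques of size \eqref{sizes} if and only if $s+t<3$ or $\min\{s,t\}\leq1$. When $s+t<3$, part (a) shows that Theorem \ref{main} is false for that value of $u$ and any $\epsilon>(3-s-t)/2$. So the factor $3-s-t$ in \eqref{def:c} has the right order near the interior points of the edge $s+t=3$ of $\Omega$.

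In a clique, either the points or the directions are clustered. Behind Theorem \ref{main} is the fact that the exponent $f(s,t)$ drops as soon as both kinds of clustering are excluded, however weakly. Here is the symmetric case of that estimate.

\begin{thm}\label{t:ST}
Let $s,t\in(0,2]$ with $s+t\leq3$, let $0<\epsilon_2<\epsilon_1<1$, and let $\delta\leq\delta_0(s,t,\epsilon_1,\epsilon_2)$. Let $P\subset[0,1]^2$ be a $\delta$-separated Katz-Tao $(\delta,s,K_1)$-set, and let $\cL$ be a $\delta$-separated Katz-Tao $(\delta,t,K_2)$-set of lines with slopes in $[-1,1]$. Let $G\subset\{(p,\ell)\in P\times\cL:\dist(p,\ell)\leq\delta\}$ be a bipartite graph such that
\begin{itemize}
\item at most a $\delta^{\epsilon_2}$-fraction of the neighbours of any $\ell\in\cL$ lie in one disc of radius $\delta^{\epsilon_1}$, and
\item at most a $\delta^{\epsilon_2}$-fraction of the neighbours of any $p\in P$ have slopes in one interval of length $\delta^{\epsilon_1}$.
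\end{itemize}
Then
\[ |G|\leq\delta^{-\epsilon_1-(s+t)/6}\sqrt{K_1K_2|P||\cL|}. \]
In particular, $|G|\lesssim\delta^{-\epsilon_1-2(s+t)/3}$ if $K_1,K_2\lesssim1$.
\end{thm}

The exponent $2(s+t)/3$ is that of the Szemer\'edi-Trotter theorem for $\delta^{-s}$ points and $\delta^{-t}$ lines. It is sharp whenever $s/2<t<2s$; see Remark \ref{r:grid}.

\subsection{Related work and further problems}
The only deep result we use is the Furstenberg set estimate of Ren and Wang \cite{RW}, which builds on work of Orponen and Shmerkin \cite{OS1}. The case $s=t$ of \cite{OY} rests on a different Furstenberg type estimate, whose sharp form is now in \cite{OS2}. We know of no earlier clique theorem with $\max\{s,t\}>1$.

The closest predecessor of Theorem \ref{t:ST} is the two-ends Furstenberg inequality of Wang and Wu \cite{WW}. It needs a two-ends condition on the lines only, but it involves the Katz-Tao constant, with exponent $\min\{t,2-t\}$, of the points on each line. If $s\leq t$ and $s+t\leq2$, this constant is controlled by that of $P$. Hence, by duality, the bound $\delta^{-2(s+t)/3}$ already follows from \cite{WW} when $s+t\leq2$, and it is the range $2<s+t<3$ which is new. Related bounds under other spacing hypotheses are due to Demeter and Wang \cite{DW} and to Demeter and O'Regan \cite{DO1,DO2}. A simultaneous two-ends reduction for points and tubes appears in \cite{DO1}.

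Several of our tools are borrowed. Making the set of incidences uniform, and cutting it into cells which can be rescaled, follows Cohen, Pohoata and Zakharov \cite{CPZ}. The pruning in Lemma \ref{l:prune} is a standard device, used for example in \cite{DG}. Branching functions and their intervals of superlinearity are used as in \cite{OS1,OS2,OY}. Proposition \ref{p:twosided} is a bootstrapping argument in the spirit of \cite{OSW}. Comparing a configuration with a thickened one is familiar from the high-low method \cite{GSW,FR}. What we add is the choice of a scale interval which suits two branching functions at once (Lemma \ref{l:interval}), and the induction in Section \ref{s:twoends}.

We do not know the best constant in place of $c(s,t)/5$. Our proof also gives no explicit value for $\delta_0$.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the tools. In Section \ref{s:twoends} we prove a weighted version of Theorem \ref{t:ST}. Given a counterexample, we find cells in which the Furstenberg set estimate forces the incidence graph to be sparse. Joining every point to every line within each cell then gives a counterexample at a coarser scale, with a definitely larger exponent, and this cannot go on forever. Theorem \ref{main} is deduced in Section \ref{s:main}. The corollaries and Proposition \ref{p:examples} are proved in Section \ref{s:rest}.

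\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We argue by contradiction, so in Sections \ref{s:prelim}--\ref{s:main} we work with sequences of objects at dyadic scales $\delta=\delta_k\to0$. The index $k$ is suppressed. Exponents do not depend on $k$, unless we say that an estimate is uniform in them.

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $k$. We write $X\lessapprox Y$ if, for every $\eta>0$, we have $X\leq\delta^{-\eta}Y$ for all large $k$. The two-sided versions are $\sim$ and $\approx$. All these estimates are uniform over the vertices, intervals, squares and cells which occur in them. The meaning of $\lessapprox$ does not change if $\delta$ is replaced by a fixed positive power of $\delta$. When $\delta^z$ is used as a dyadic scale, it is rounded up to a power of $2$.

A non-empty bounded set $X$ is an \emph{$(r,\sigma,C)$-set} if $|X\cap B|_r\leq Cw^\sigma|X|_r$ for all balls $B$ of radius $w\in[r,1]$.

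\subsection{Point-line duality and configurations}
We identify $\ell=(\ell_1,\ell_2)\in\R^2$ with the line $\{p:D(p,\ell)=0\}$, where
\[ D(p,\ell)=p_2+\ell_2-p_1\ell_1. \]
This identification is bi-Lipschitz on the lines which have slope in $[-1,1]$ and meet a fixed bounded set. Since $D(p,\ell)=D(\ell,p)$, points and lines play symmetric roles.

Rescaling will destroy separation, so we work with multisets. Their cardinalities are counted with multiplicity, and repeated elements are distinct vertices. Let $\m_X(r)$ be the largest number of elements of $X$ in a disc of radius $r$.

\begin{definition}
A \emph{configuration at scale $\delta$} is a sequence of triples $(\cP,\cT,G)$, where $\emptyset\neq G\subset\cP\times\cT$, such that for some $C$ independent of $k$,
\begin{itemize}
\item $\cP$ and $\cT$ are multisets in $[-C,C]^2$ with at most $\delta^{-C}$ elements;
\item $|D(p,\ell)|\leq C\delta$ for all $(p,\ell)\in G$.
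\end{itemize}
Its \emph{average degrees} are $N=|G|/|\cT|$ and $M=|G|/|\cP|$.
\end{definition}

We often denote a configuration by $G$ alone. The sets of neighbours of $\ell$ and $p$ are $G(\ell)$ and $G(p)$. For an interval $I$, put
\[ G(\ell,I)=\{p\in G(\ell):p_1\in I\},\qquad G(p,I)=\{\ell\in G(p):\ell_1\in I\}. \]
These sets have diameter $\lesssim|I|$ if $|I|\geq\delta$.

A \emph{refinement} of $G$ is obtained by passing to a subsequence, choosing $G'\subset G$ with $|G'|\approx|G|$, and deleting the isolated vertices. Its average degrees satisfy
\begin{equation}\label{degrees} N'\gtrapprox N\quad\text{and}\quad M'\gtrapprox M. \end{equation}

\subsection{Uniform configurations}

\begin{lemma}\label{l:prune}
Let $G$ be a configuration, and let $\Pi_1,\Pi_2,\ldots$ be partitions of $G$. There are a subset $G'\subset G$ with $|G'|\approx|G|$, and numbers $n_i=n_i(k)$, such that for every fixed $i$,
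\[ |G'\cap\pi|\approx|\pi|\sim n_i\qquad\text{for all $\pi\in\Pi_i$ which meet $G'$.} \]
\end{lemma}

\begin{proof}
Let $\Lambda=1+\log_2|G|$ and $q=\lceil\sqrt{\log(1/\delta)}\rceil$, so that $q\Lambda^q\lessapprox1$. By pigeonholing, there are $n_1,\ldots,n_q$ and a set $G_1\subset G$ with $|G_1|\geq\Lambda^{-q}|G|$, such that $n_i\leq|\pi|<2n_i$ whenever $i\leq q$ and $\pi\in\Pi_i$ meets $G_1$. At most $|G|/n_i$ classes of $\Pi_i$ meet $G_1$.

As long as some $\pi\in\Pi_i$, $i\leq q$, contains at least one but fewer than $n_i/(2q\Lambda^q)$ of the remaining edges of $G_1$, delete those edges. No class is emptied twice, so at most $|G|/(2\Lambda^q)\leq|G_1|/2$ edges are deleted. Let $G'$ be what remains.
\end{proof}

\begin{definition}
A configuration is \emph{uniform}, with \emph{branching functions} $A,B$, if the following holds. The functions $A,B\colon[0,1]\to[0,1]$ are non-decreasing and $1$-Lipschitz, and vanish at $0$. All vertices satisfy $|G(\ell)|\approx N$ and $|G(p)|\approx M$. For every rational $z\in[0,1]$ and all dyadic intervals $I$ of length $\delta^z$,
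\[ |G(\ell,I)|\approx\delta^{A(z)}N\quad\text{and}\quad|G(p,I)|\approx\delta^{B(z)}M, \]
whenever the set in question is non-empty.
\end{definition}

\begin{lemma}\label{l:uniform}
Every configuration has a uniform refinement, in which the surviving vertices keep their degrees up to factors $\approx1$. The conclusion of Lemma \ref{l:prune} can be arranged at the same time for any countable list of further partitions.
\end{lemma}

\begin{proof}
Partition the edges $(p,\ell)$ according to $\ell$. For each rational $z\in[0,1]$, partition them also according to $\ell$ and the dyadic $\delta^z$-interval containing $p_1$. Apply Lemma \ref{l:prune} to these partitions, their duals, and the further ones. Let $n_z$ be the class size associated with $z$, and let $N$ be the new average degree. Then $n_0\approx N$, and $\delta^{z'-z}n_z\lessapprox n_{z'}\lessapprox n_z$ for $z\leq z'$. Along a diagonal subsequence, $\log(n_z/N)/\log\delta$ converges for all rational $z$, and the limit extends to a function $A$ with the required properties. We obtain $B$ in the same way.
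\end{proof}

In a uniform configuration, for all intervals $I$ of length $\delta^z$,
\begin{equation}\label{upper} |G(\ell,I)|\lessapprox\delta^{A(z)}N\quad\text{and}\quad|G(\ell)|_{\delta^z}\approx\delta^{-A(z)}. \end{equation}
The same holds for $p,B,M$ in place of $\ell,A,N$. These estimates are uniform in $z\in[0,1]$, as one sees by comparing $z$ with its neighbours in a fine finite net of rationals.

\subsection{Incidence bounds}
The next statement is \cite[Theorem 4.1]{RW}; see also \cite[Theorem 1.1]{OS2}. It is formulated there for dyadic squares and tubes. Our formulation follows by duality, a bounded affine change of variables, perturbations of size $O(r)$, and pigeonholing the numbers $|Y(\ell)|_r$.

\begin{thm}[Ren and Wang]\label{t:RW}
For $\sigma\in(0,1]$, $\omega\in(0,2]$, $C\geq1$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for all small $r$. Let $\cT\subset[-C,C]^2$ be an $(r,\omega,r^{-\eta})$-set. For each $\ell\in\cT$, let $Y(\ell)\subset\{p\in[-C,C]^2:|D(p,\ell)|\leq Cr\}$ be an $(r,\sigma,r^{-\eta})$-set. Then
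\[ \Big|\bigcup_{\ell\in\cT}Y(\ell)\Big|_r\geq r^{\epsilon-\min\{\omega,(\sigma+\omega)/2,1\}}\min_{\ell\in\cT}|Y(\ell)|_r. \]
\end{thm}

We need a consequence in which the hypotheses concern only the neighbourhoods of the vertices.

\begin{proposition}\label{p:twosided}
Let $\sigma,\tau\in(0,1]$. Let $(\cP,\cT,G)$ be a configuration at scale $\delta$ such that
\[ |G(\ell,I)|\lessapprox|I|^\sigma N\quad\text{and}\quad|G(p,I)|\lessapprox|I|^\tau M \]
for all vertices and all intervals with $\delta\leq|I|\leq1$. Then $|G|\lessapprox\delta^{\min\{\sigma+\tau,1\}}|\cP||\cT|$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a refinement satisfying the conclusion. By \eqref{degrees}, refinements inherit the hypotheses. So we may assume that $G$ is uniform, and then $A(z)\geq\sigma z$ and $B(z)\geq\tau z$.

In Lemma \ref{l:uniform} we include, for each rational $z\in[0,1]$, the partition of the edges according to the dyadic $\delta^z$-square containing $p$, and its dual. All $p\in\cP$ have degree $\approx M$, so
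\begin{equation}\label{squares} |\cP\cap Q|\approx|\cP|/|\cP|_{\delta^z} \end{equation}
for all dyadic $\delta^z$-squares $Q$ meeting $\cP$. The same holds for $\cT$.

Below, $r=\delta^z$ with $z\in(0,1]$ rational. By \eqref{upper} and uniformity, each $G(\ell)$ is an $(r,\sigma,C)$-set with $C\lessapprox1$, and $|G(\ell)|_r\gtrapprox r^{-\sigma}$. The same holds for $G(p)$ and $\tau$. Call $\lambda\in[0,1]$ \emph{good} if, for all such $r$,
\[ |\cP|_r\gtrapprox r^{-\sigma-\lambda}\quad\text{and}\quad|\cT|_r\gtrapprox r^{-\tau-\lambda}. \]
The good numbers form a closed interval containing $0$.

Let $\lambda$ be good. By \eqref{squares} for $\cT$, used at scale $r$ and at a fine finite net of larger scales, $\cT$ is an $(r,\tau+\lambda,C)$-set with $C\lessapprox1$. Theorem \ref{t:RW} gives
\begin{equation}\label{boot} |\cP|_r\gtrapprox r^{-\lambda'}\min_\ell|G(\ell)|_r,\qquad\lambda':=\min\Big\{\lambda+\min\{\sigma,\tau\},\frac{\sigma+\tau+\lambda}{2},1\Big\}. \end{equation}
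Together with the dual estimate, this shows that $\lambda'$ is good. We have $\lambda'>\lambda$ whenever $\lambda<\lambda_0:=\min\{\sigma+\tau,1\}$. Hence $\lambda_0$ is good.

Now use \eqref{boot} with $r=\delta$ and $\lambda=\lambda_0$, for which $\lambda'=\lambda_0$. By \eqref{squares},
\[ N\lessapprox\frac{|\cP|}{|\cP|_\delta}\min_\ell|G(\ell)|_\delta\lessapprox\delta^{\lambda_0}|\cP|. \]
Multiplying by $|\cT|$ completes the proof.
\end{proof}

\subsection{Cells and rescaling}\label{s:cells}
Fix $x,y,h\geq0$ with $x+y+h=1$, and consider the dyadic scales
\[ \Delta_1=\delta^x,\qquad\Delta_2=\delta^y,\qquad\Delta=\Delta_1\Delta_2\geq\delta,\qquad\rho=\delta/\Delta\sim\delta^h. \]
A \emph{cell of type $(x,y)$} is a set of the form
\[ R=\{p:p_1\in[a,a+\Delta_1),\ p_2-bp_1\in[e,e+\Delta)\}\times\{\ell:\ell_1\in[b,b+\Delta_2)\}, \]
where $(a,b,e)\in\Delta_1\Z\times\Delta_2\Z\times\Delta\Z$. The cells are product sets, and they partition $\R^2\times\R^2$. Those which meet a configuration have $|a|,|b|\lesssim1$. Define
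\begin{align*}
S_R(p)&=\Big(\frac{p_1-a}{\Delta_1},\frac{p_2-bp_1-e}{\Delta}\Big),\\
S_R^*(\ell)&=\Big(\frac{\ell_1-b}{\Delta_2},\frac{\ell_2-a\ell_1+ab+e}{\Delta}\Big).
\end{align*}
Expanding the product $(p_1-a)(\ell_1-b)$ shows that
\begin{equation}\label{invariance} D(S_R(p),S_R^*(\ell))=D(p,\ell)/\Delta. \end{equation}

\begin{lemma}\label{l:cells}
Let $(\cP,\cT,G)$ be uniform. There are a family $\cR$ of cells of type $(x,y)$, non-empty graphs $G_R\subset G\cap R$ for $R\in\cR$, and a number $\Gamma=\Gamma(k)$ with the following properties. Here $\cP_R,\cT_R$ are the sets of non-isolated vertices of $G_R$.
\begin{enumerate}
\item[(i)] $|\cP_R||\cT_R|\approx\Gamma|G_R|$, and for all $\ell\in\cT_R$ and $p\in\cP_R$,
\[ |G_R(\ell)|\approx\delta^{A(x)}N\quad\text{and}\quad|G_R(p)|\approx\delta^{B(y)}M. \]
\item[(ii)] The graph $\widetilde G=\bigcup_{R\in\cR}\cP_R\times\cT_R$ has $|\widetilde G|\approx\Gamma|G|$, and $|D|\lesssim\Delta$ on $\widetilde G$.
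\item[(iii)] Suppose that $h>0$, and choose one $R\in\cR$ for each $k$. The maps $S_R,S_R^*$ take $(\cP_R,\cT_R,G_R)$ to a configuration $H$ at scale $\rho$. If $N_H,M_H$ are its average degrees, then uniformly for $|I|=\delta^z$ and $0\leq z\leq h$,
\[ |H(\ell,I)|\lessapprox\delta^{A(x+z)-A(x)}N_H,\qquad|H(p,I)|\lessapprox\delta^{B(y+z)-B(y)}M_H. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $(p,\ell)$, let $R$ be its cell. Apply Lemma \ref{l:prune} to the partitions of $G$ according to $R$, to $(R,\ell)$, and to $(R,p)$. Put $G_R=G'\cap R$, and let $\cR$ consist of the cells meeting $G'$. Each of $|G_R|$, $|G_R(\ell)|$ and $|G_R(p)|$ is then constant up to factors $\approx1$. Hence so are $|\cP_R|$ and $|\cT_R|$, and this defines $\Gamma$.

The upper bounds for the degrees in (i) follow from \eqref{upper}. For the lower bounds, we count the cells containing an edge at a given vertex. A line $\ell$ determines $b$, and by \eqref{upper} it leaves $\lessapprox\delta^{-A(x)}$ choices for $a$. For $p\in G(\ell,[a,a+\Delta_1))$, the number
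\[ p_2-bp_1=p_1(\ell_1-b)-\ell_2+O(\delta) \]
lies in a fixed interval of length $\lesssim\Delta$, so there are $\lesssim1$ choices for $e$. Thus there are $\lessapprox\delta^{-A(x)}|\cT|$ classes $(R,\ell)$, and their common size in $G'$ is $\gtrapprox\delta^{A(x)}N$. Similarly, a point $p$ determines $a$ and leaves $\lessapprox\delta^{-B(y)}$ choices for $b$, each of which determines $e$. This proves (i).

We have $S_R(\cP_R)\subset[0,1)^2$. Every $\ell\in\cT_R$ has a neighbour in $\cP_R$, so \eqref{invariance} shows that $|S_R^*(\ell)|\lesssim1$. Applying \eqref{invariance} again gives $|D|\lesssim\Delta$ on all of $\cP_R\times\cT_R$. The sets $\cP_R\times\cT_R\subset R$ are disjoint, and (ii) follows.

Finally, $|D|\lesssim\rho$ on $H$ by \eqref{invariance}. An interval of length $\delta^z$ in the first coordinate of $S_R(p)$ corresponds to an interval of length $\sim\delta^{x+z}$ for $p_1$, and likewise for the lines. So (iii) follows from \eqref{upper} and (i).
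\end{proof}

\subsection{Finding a common interval of scales}
To use Proposition \ref{p:twosided} in a cell, we need $A$ to grow at least linearly on $[x,x+h]$, and $B$ on $[y,y+h]$. The two intervals are tied together by the relation $x+y+h=1$. It will be essential that the lower bound for $h$ below does not depend on $A$ and $B$.

\begin{lemma}\label{l:interval}
For every $\eta\in(0,\tfrac14]$ there is $h_0>0$ with the following property. Let $A,B\colon[0,1]\to[0,1]$ be non-decreasing $1$-Lipschitz functions which vanish at $0$ and nowhere else. Then there are $x,y>0$ with $h:=1-x-y\geq h_0$, and $\sigma,\tau\in(0,1]$ with $\sigma+\tau\geq A(1)+B(1)-6\eta$, such that
\[ A(x+z)-A(x)\geq\sigma z\quad\text{and}\quad B(y+z)-B(y)\geq\tau z,\qquad0\leq z\leq h. \]
\end{lemma}

\begin{proof}
Define measures on $[0,1]$ by $\alpha[a,b]=A(b)-A(a)$ and $\beta[a,b]=B(1-a)-B(1-b)$. For a non-degenerate interval $J$, write
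\[ \sigma_J=\frac{\alpha(J)}{|J|},\qquad\tau_J=\frac{\beta(J)}{|J|},\qquad\phi(J)=\sigma_J+\tau_J+\eta(\sigma_J^2+\tau_J^2)\leq3. \]
Call $[a,b]$ \emph{admissible} if $a<b$, and $\alpha[a,a+r]>0$ and $\beta[b-r,b]>0$ for all $r\in(0,b-a]$. By hypothesis, $[0,1]$ is admissible.

Put $\kappa=\eta^5/2$ and $\Phi(J)=\phi(J)+\kappa\log|J|$. Choose an admissible $J=[a,b]$ such that $\Phi(J)\geq\Phi([0,1])$, and $\Phi(J)$ is within $\kappa$ of the supremum of $\Phi$ over admissible intervals. The first property gives
\begin{equation}\label{J1} |J|\geq e^{-3/\kappa}\quad\text{and}\quad\sigma_J+\tau_J\geq A(1)+B(1)-2\eta. \end{equation}
The second gives, for every admissible $J'\subset J$ of length $q|J|$,
\begin{equation}\label{J2} q(\phi(J')-\phi(J))\leq\kappa q(1+\log(1/q))\leq\kappa. \end{equation}

We claim that
\begin{equation}\label{J3} F(z):=\alpha[a,z]-\sigma_J(z-a)\geq-\eta^2|J|,\qquad z\in J. \end{equation}
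Suppose that $F$ has a negative minimum $-\zeta|J|$, attained at $z_1$. Since $F(a)=F(b)=0$, we have $a<z_1<b$. Let $z_0$ be the least point of $[a,z_1]$ with $\beta[z_0,z_1]=0$. Split $J$ into
\[ J_1=[a,z_0],\qquad J_2=[z_0,z_1],\qquad J_3=[z_1,b], \]
omitting $J_1$ or $J_2$ if it is degenerate, and write $q_i=|J_i|/|J|$.

The interval $J_1$ is admissible by the choice of $z_0$. The interval $J_3$ is admissible because $\alpha[z_1,z]\geq\sigma_J(z-z_1)>0$ for $z\in(z_1,b]$. On $J_2$ we have $\tau_{J_2}=0$, and $\sigma_{J_2}\leq\sigma_J$ since $F(z_1)\leq F(z_0)$. So $\phi(J_2)\leq\phi(J)$. The vector $(\sigma_J,\tau_J)$ is the average of the vectors $(\sigma_{J_i},\tau_{J_i})$ with weights $q_i$, and $\sigma_{J_3}-\sigma_J=\zeta/q_3$. Hence, by \eqref{J2},
\[ 2\kappa\geq\sum_iq_i(\phi(J_i)-\phi(J))=\eta\sum_iq_i\big[(\sigma_{J_i}-\sigma_J)^2+(\tau_{J_i}-\tau_J)^2\big]\geq\eta\zeta^2. \]
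Thus $\zeta\leq\eta^2$, which proves \eqref{J3}.

We remove the error in \eqref{J3} by shortening $J$. Let $\sigma_0$ be the minimum of $\alpha[a,z]/(z-a)$ over $z\in[a+\eta|J|,b]$. It is positive by admissibility, and at least $\sigma_J-\eta$ by \eqref{J3}. Put $\sigma=(1-\eta)\sigma_0\geq\sigma_J-2\eta$. The continuous function $z\mapsto\alpha[a,z]-\sigma(z-a)$ vanishes at $a$ and is positive on $[a+\eta|J|,b]$. So if $a'>a$ is close enough to $a$, its minimum over $[a',b]$ is attained at some $x\in(a,a+\eta|J|)$. Then
\[ \alpha[x,z]\geq\sigma(z-x),\qquad z\in[x,b]. \]

The definitions are symmetric under reflecting $[0,1]$ and exchanging $\alpha$ with $\beta$. So there are also $x'\in(b-\eta|J|,b)$ and $\tau\in(0,1]$ such that $\tau\geq\tau_J-2\eta$ and $\beta[z,x']\geq\tau(x'-z)$ for $z\in[a,x']$. Set $y=1-x'$. Then $h=x'-x\geq|J|/2$, and $B(y+z)-B(y)=\beta[x'-z,x']$. By \eqref{J1}, the lemma holds with $h_0=e^{-3/\kappa}/2$.
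\end{proof}

\section{Proof of Theorem \ref{t:ST}}\label{s:twoends}

In this section $\theta\in[\tfrac12,1)$ and $0<d\leq1+\theta$ are fixed. We put
\[ \gamma_0=\frac{\theta d}{1+\theta}\quad\text{and}\quad K_\delta=K_\delta(\cP,\cT)=\sup_{\delta\leq r\leq1}\Big(\frac\delta r\Big)^d\m_\cP(r)^\theta\m_\cT(r)^{1-\theta}. \]
Note that
\begin{equation}\label{gamma0} d-\gamma_0=\gamma_0/\theta\leq1. \end{equation}
Theorem \ref{t:ST} only needs $\theta=\tfrac12$. The other values are used for Theorem \ref{main}.

\subsection{Spread configurations}

\begin{definition}
A configuration is \emph{spread} if, for every $z\in(0,1]$, there is $\nu>0$ such that $|G(\ell,I)|\lessapprox\delta^\nu N$ and $|G(p,I)|\lessapprox\delta^\nu M$ for all vertices and all intervals $I$ of length $\delta^z$.
\end{definition}

It is enough to check this for small $z$. By \eqref{degrees}, refinements of spread configurations are spread. A uniform configuration is spread exactly when $A$ and $B$ are positive on $(0,1]$.

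\begin{thm}\label{t:spread}
Every spread configuration satisfies $N^\theta M^{1-\theta}\lessapprox K_\delta\delta^{-\gamma_0}$.
\end{thm}

\begin{proof}
Say that $\gamma$ is \emph{attained} if some spread configuration satisfies
\begin{equation}\label{attained} N^\theta M^{1-\theta}\gtrapprox K_\delta\delta^{-\gamma}. \end{equation}
Since $N\leq|\cP|\lesssim\m_\cP(1)$ and $M\lesssim\m_\cT(1)$, every attained number is at most $d$.

If the theorem fails, then, passing to a subsequence, some $\gamma_1>\gamma_0$ is attained. Let $h_0$ be given by Lemma \ref{l:interval} for $\eta=\min\{\tfrac14,(\gamma_1-\gamma_0)/6\}$. We will show that
\begin{equation}\label{claim} \gamma\geq\gamma_1\text{ is attained}\quad\Longrightarrow\quad\gamma_0+\frac{\gamma-\gamma_0}{1-h_0}\text{ is attained.} \end{equation}
Finitely many applications of \eqref{claim} produce an attained number larger than $d$, which is a contradiction.

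\subsection*{Step 1. Choosing the cells.}
Let $G$ be spread and satisfy \eqref{attained} with $\gamma\geq\gamma_1$. Refining does not increase $K_\delta$, so by \eqref{degrees} we may assume that $G$ is uniform. If $|I|=\delta$, then $G(\ell,I)$ has diameter $\lesssim\delta$. Therefore $\delta^{A(1)}N\lessapprox\m_\cP(\delta)$, and similarly $\delta^{B(1)}M\lessapprox\m_\cT(\delta)$. Comparing with \eqref{attained}, and using $\theta\geq\tfrac12$,
\[ \gamma\leq\theta A(1)+(1-\theta)B(1)\leq\theta(A(1)+B(1)). \]
Since $G$ is spread, Lemma \ref{l:interval} applies to $A,B$. It gives $x,y>0$, $h\geq h_0$, and $\sigma,\tau\in(0,1]$ with $\sigma+\tau\geq\gamma/\theta-6\eta\geq\gamma_0/\theta$. By \eqref{gamma0},
\[ \min\{\sigma+\tau,1\}\geq d-\gamma_0. \]
Apply Lemma \ref{l:cells} with cells of type $(x,y)$. By part (iii), the rescaled graph $H$ satisfies the hypotheses of Proposition \ref{p:twosided} at scale $\rho$. Consequently
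\begin{equation}\label{sparse} \Gamma\approx\frac{|\cP_R||\cT_R|}{|G_R|}\gtrapprox\rho^{\gamma_0-d}. \end{equation}

\subsection*{Step 2. The completed graph is spread.}
Since $x+y>0$, Lemma \ref{l:cells}(ii) shows that $(\cP,\cT,\widetilde G)$ is a configuration at scale $\Delta\sim\delta^{1-h}$. Its average degrees are $\widetilde N\approx\Gamma N$ and $\widetilde M\approx\Gamma M$.

Fix $z\in(0,x]$, a line $\ell\in\cT$, and a dyadic interval $I$ of length $\delta^z\geq\Delta_1$. Let $\cR(\ell,I)$ consist of the cells $R\in\cR$ with $\ell\in\cT_R$ and $[a,a+\Delta_1)\subset I$. For these cells, Lemma \ref{l:cells}(i) gives $|\cP_R|\approx\Gamma|G_R|/|\cT_R|\approx\Gamma|G_R(\ell)|$. Hence
\[ |\widetilde G(\ell,I)|=\sum_{R\in\cR(\ell,I)}|\cP_R|\lessapprox\Gamma|G(\ell,I)|\lessapprox\delta^{A(z)}\widetilde N. \]
In the same way, $|\widetilde G(p,I)|\lessapprox\delta^{B(z)}\widetilde M$ for $z\in(0,y]$. As $x,y>0$ and $A(z),B(z)>0$, the configuration $\widetilde G$ is spread.

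\subsection*{Step 3. The exponent increases.}
By definition, $K_\Delta(\cP,\cT)\leq\rho^{-d}K_\delta(\cP,\cT)$. Using \eqref{attained}, \eqref{sparse} and $\rho=\delta/\Delta$, we find
\[ \widetilde N^\theta\widetilde M^{1-\theta}\approx\Gamma N^\theta M^{1-\theta}\gtrapprox\rho^{\gamma_0-d}K_\delta\delta^{-\gamma}\geq K_\Delta\Delta^{-\gamma_0}\delta^{-(\gamma-\gamma_0)}. \]
Since $\delta\sim\Delta^{1/(1-h)}\leq\Delta^{1/(1-h_0)}$, this proves \eqref{claim}.
\end{proof}

\subsection{General configurations}
Let $G$ be uniform. Let $x$ be the largest zero of $A$, let $y$ be the largest zero of $B$ in $[0,1-x]$, and let $h=1-x-y$. We call $(x,y,h)$ the \emph{shape} of $G$. Roughly speaking, the points on a line cluster in segments of length $\delta^x$, and the lines through a point cluster in angles of size $\delta^y$. The number $h$ measures how far these clusters are from forming cliques.

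\begin{proposition}\label{p:shape}
Let $s,t\in(0,2]$, and suppose that $d=\theta s+(1-\theta)t\leq1+\theta$. Let $(\cP,\cT,G)$ be a uniform configuration of shape $(x,y,h)$ such that
\begin{equation}\label{KT} \m_\cP(r)\lesssim K_1(r/\delta)^s\quad\text{and}\quad\m_\cT(r)\lesssim K_2(r/\delta)^t,\qquad\delta\leq r\leq1, \end{equation}
where $K_1,K_2$ may depend on $k$. Then
\[ N^\theta M^{1-\theta}\lessapprox K_1^\theta K_2^{1-\theta}\delta^{-\theta\bar sy-(1-\theta)\bar tx-\gamma_0h}. \]
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:cells} with cells of type $(x,y)$, and pick $R\in\cR$. Since $A(x)=B(y)=0$, the degrees in $G_R$ are $\approx N$ and $\approx M$.

Let $\rho\leq r\leq1$. The preimage under $S_R$ of a disc of radius $r$ lies in a rectangle of dimensions $\sim r\Delta_1\times r\Delta$. This can be covered by $\lesssim1$ discs of radius $r\Delta_1$, and also by $\lesssim\Delta_2^{-1}$ discs of radius $r\Delta\geq\delta$. By \eqref{KT},
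\[ \m_{S_R(\cP_R)}(r)\lesssim K_1\min\{\Delta_2^{-s},\Delta_2^{-1}\}(r/\rho)^s\sim K_1\delta^{-\bar sy}(r/\rho)^s. \]
The same argument for $S_R^*$ gives $\m_{S_R^*(\cT_R)}(r)\lesssim K_2\delta^{-\bar tx}(r/\rho)^t$.

If $h=0$, then $\rho\sim1$. The proposition follows by taking $r=1$, since $N\lessapprox|\cP_R|$ and $M\lessapprox|\cT_R|$.

If $h>0$, then $A(x+z)$ and $B(y+z)$ are positive for $z\in(0,h]$. So the configuration $H$ of Lemma \ref{l:cells}(iii) is spread. We have just shown that its vertex sets satisfy
\[ K_\rho\lesssim K_1^\theta K_2^{1-\theta}\delta^{-\theta\bar sy-(1-\theta)\bar tx}, \]
and it remains to apply Theorem \ref{t:spread} at scale $\rho\sim\delta^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ST}]
Suppose that there are counterexamples with $\delta\to0$. After the isolated vertices are deleted, they form a configuration satisfying \eqref{KT}. Take the uniform refinement given by Lemma \ref{l:uniform}, with average degrees $N,M$ and shape $(x,y,h)$. The surviving vertices keep their degrees up to factors $\approx1$, so the two-ends hypotheses give $A(\epsilon_1),B(\epsilon_1)\geq\epsilon_2$. Since $A$ and $B$ are non-decreasing and $1$-Lipschitz, $x,y\leq\epsilon_1-\epsilon_2$.

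Apply Proposition \ref{p:shape} with $\theta=\tfrac12$. Then $d=(s+t)/2\leq\tfrac32$ and $\gamma_0=(s+t)/6$. By \eqref{degrees}, the original graphs satisfy
\[ \frac{|G|}{\sqrt{|P||\cL|}}\lessapprox\sqrt{NM}\lessapprox\sqrt{K_1K_2}\,\delta^{\epsilon_2-\epsilon_1-(s+t)/6}. \]
This is a contradiction for large $k$.
\end{proof}

\begin{remark}\label{r:grid}
The grid of Elekes \cite{El} shows that Theorem \ref{t:ST} is sharp for $s/2<t<2s$. Choose integers $n\sim\delta^{-(2s-t)/3}$ and $m\sim\delta^{-(2t-s)/3}$ such that $mn\delta$ is at most a small constant. Take the points $(i/n,j/(mn))$ in $[0,1]^2$, and the lines with slopes in $m^{-1}\Z\cap[0,1]$ and intercepts in $(mn)^{-1}\Z\cap[-1,1]$.

A disc of radius $r$ contains $\lesssim(1+rn)(1+rmn)$ points. Each term in the expanded product is $\lesssim(r/\delta)^s$ at $r=\delta$ and at $r=1$, hence also in between. The lines form a Katz-Tao $(\delta,t,O(1))$-set for the same reason. There are $\sim m^2n^2\sim\delta^{-2(s+t)/3}$ incidences. Repeatedly deleting the vertices whose degree is below a quarter of the original average on their side leaves half of the edges, and degrees $\sim n$ and $\sim m$. The resulting graph satisfies both two-ends conditions when $\epsilon_1$ is small.
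\end{remark}

\section{Proof of Theorem \ref{main}}\label{s:main}

Fix $(s,t)\in\Omega$, write $c=c(s,t)$, and set
\[ \theta=\frac{\bar t}{\bar s+\bar t}\quad\text{and}\quad g=\frac{\bar s\bar t}{\bar s+\bar t}=\theta\bar s=(1-\theta)\bar t. \]
Then $f(s,t)=g+(1-\theta)s+\theta t$. Lines which miss $[0,1]^2$ play no role, and we discard them from now on. We prove a more general statement, in which $P$ and $\cL$ need not have maximal size, and the clique is found within any large set of incidences.

\begin{thm}\label{t:general}
Let $\epsilon>0$ and $\delta\leq\delta_0(s,t,\epsilon)$. Let $P\subset[0,1]^2$ be a Katz-Tao $(\delta,s,\delta^{-\epsilon})$-set, and let $\cL$ be a Katz-Tao $(\delta,t,\delta^{-\epsilon})$-set. Suppose that $\emptyset\neq E\subset\cI(P,\cL)$ and
\begin{equation}\label{Elarge} |E|_\delta\geq\delta^{3\epsilon-g}|P|_\delta^{1-\theta}|\cL|_\delta^\theta. \end{equation}
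Then there are $P'\subset P$ and $\cL'\subset\cL$ such that $|E\cap(P'\times\cL')|_\delta\geq\delta^{5\epsilon}|P'|_\delta|\cL'|_\delta$ and
\[ |P'|_\delta\geq\delta^{\epsilon+4\epsilon/c}\frac{|E|_\delta}{|\cL|_\delta},\qquad|\cL'|_\delta\geq\delta^{\epsilon+4\epsilon/c}\frac{|E|_\delta}{|P|_\delta}. \]
Moreover, $\dist(p,\ell)\leq C\delta$ on $P'\times\cL'$, where $C$ is absolute.
\end{thm}

\begin{proof}
Take any sequence of triples $(P,\cL,E)$ satisfying the hypotheses, with $\delta\to0$. It suffices to prove the conclusion along a subsequence.

\subsection*{Step 1. Discretisation.}
Split $\cL$ into two classes: the lines with slopes in $[-1,1]$, and the others. Keep a class whose incidences in $E$ have covering number at least $|E|_\delta/2$. If it is the second class, exchange the two coordinates of the plane.

Let $\cP$ be the set of centres of the dyadic $\delta$-squares meeting $P$. Define $\cT$ in the same way from the parameters $(\ell_1,\ell_2)$ of the lines we kept. Join two centres if the product of their squares meets $E$. This gives a configuration with $\sim|E|_\delta$ edges and an absolute constant $C$. It satisfies \eqref{KT} with $K_1=K_2=\delta^{-\epsilon}$. From now on, $(\cP,\cT,G)$ denotes a uniform refinement of it. By \eqref{degrees} and \eqref{Elarge},
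\begin{equation}\label{lower} N\gtrapprox\frac{|E|_\delta}{|\cL|_\delta},\qquad M\gtrapprox\frac{|E|_\delta}{|P|_\delta},\qquad N^\theta M^{1-\theta}\gtrapprox\delta^{3\epsilon-g}. \end{equation}

Exchanging $\cP$ and $\cT$ exchanges $(s,\theta,N)$ with $(t,1-\theta,M)$, and preserves $g$ and $c$. Our goal \eqref{goal} below is symmetric, so we may assume that $s\leq t$. Then $\theta\geq\tfrac12$.

\subsection*{Step 2. The shape of $G$.}
Let $d=\theta s+(1-\theta)t$. The condition $d\leq1+\theta$ is equivalent to $s\bar t+t\bar s\leq\bar s+2\bar t$. In the three cases of \eqref{def:c}, this reads $2st\leq s+2t$, $st\leq2$ and $s+t\leq3$, so it holds. The same three cases give
\[ g-\gamma_0=\frac{\bar t}{\bar s+\bar t}\Big(\bar s-\frac{s\bar t+t\bar s}{\bar s+2\bar t}\Big)=c. \]
Let $(x,y,h)$ be the shape of $G$. By Proposition \ref{p:shape},
\begin{equation}\label{stability} N^\theta M^{1-\theta}\lessapprox\delta^{-\epsilon-g(x+y)-\gamma_0h}=\delta^{-\epsilon-g+ch}. \end{equation}
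Comparing with \eqref{lower}, we obtain $h\leq4\epsilon/c$.

The proof of \eqref{stability} applies to any uniform refinement of any configuration $\widetilde G\subset\cP\times\cT$ at scale $\delta$. Every subsequence has such a refinement, and $c>0$. So by \eqref{degrees}, the average degrees of any such $\widetilde G$ satisfy the Fu-Ren bound
\begin{equation}\label{FRagain} \widetilde N^\theta\widetilde M^{1-\theta}\lessapprox\delta^{-\epsilon-g}. \end{equation}

\subsection*{Step 3. The cells are cliques.}
Apply Lemma \ref{l:cells} with cells of type $(x,1-x)$, and pick any $R\in\cR$. Now $\Delta\sim\delta$, so the completed graph $\widetilde G$ is a configuration at scale $\delta$. Its average degrees are $\approx\Gamma N$ and $\approx\Gamma M$. Hence \eqref{lower} and \eqref{FRagain} give $\Gamma\lessapprox\delta^{-4\epsilon}$.

Also $A(x)=0$, and $B(1-x)=B(y+h)\leq h\leq4\epsilon/c$. By Lemma \ref{l:cells}(i),
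\begin{equation}\label{goal} |G_R|\gtrapprox\delta^{4\epsilon}|\cP_R||\cT_R|,\qquad|\cP_R|\gtrapprox\delta^{4\epsilon/c}N,\qquad|\cT_R|\gtrapprox\delta^{4\epsilon/c}M. \end{equation}
By part (ii) of the lemma, $|D|\lesssim\delta$ on $\cP_R\times\cT_R$, with an absolute constant.

Undo the exchange of $\cP$ and $\cT$, if it was made. Let $P'$ consist of the points of $P$ in the squares centred at $\cP_R$. Let $\cL'$ consist of the lines kept in Step 1 whose parameters lie in the squares centred at $\cT_R$. Then $|P'|_\delta\sim|\cP_R|$, $|\cL'|_\delta\sim|\cT_R|$, and $|E\cap(P'\times\cL')|_\delta\gtrsim|G_R|$. The conclusion follows from \eqref{lower} and \eqref{goal} for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E\subset\cI(P,\cL)$ be any set with $|E|_\delta\geq\delta^{\epsilon-f(s,t)}$, for instance $\cI(P,\cL)$ itself. We have $|P|_\delta\lesssim\delta^{-s-\epsilon}$ and $|\cL|_\delta\lesssim\delta^{-t-\epsilon}$. So, for small $\delta$, the hypothesis \eqref{Elarge} holds, and
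\[ |E|_\delta/|\cL|_\delta\geq\delta^{3\epsilon+t-f(s,t)},\qquad|E|_\delta/|P|_\delta\geq\delta^{3\epsilon+s-f(s,t)}. \]
Since $c\leq\tfrac16$, both $5\epsilon$ and $4\epsilon+4\epsilon/c$ are smaller than $5\epsilon/c=u$. Theorem \ref{t:general} therefore gives the required clique.
\end{proof}

\section{Proofs of Corollaries \ref{c:cover} and \ref{c:question}, and Proposition \ref{p:examples}}\label{s:rest}

\begin{proof}[Proof of Corollary \ref{c:cover}]
Start with $E_1=\cI(P,\cL)$. As long as $|E_j|_\delta\geq\delta^{\epsilon-f(s,t)}$, apply the preceding proof to $E_j$ to obtain a clique $P_j\times\cL_j$, and set $E_{j+1}=E_j\setminus(P_j\times\cL_j)$.

Sort the incidences into blocks according to the slope class of the line and the pair of dyadic $\delta$-squares, as in Step 1 of Section \ref{s:main}. There are $\sim|\cI(P,\cL)|_\delta$ blocks. By construction, each step removes whole blocks, and step $j$ removes $\gtrsim\delta^{5\epsilon}|P_j|_\delta|\cL_j|_\delta$ new ones. So the process stops, and $\sum_j|P_j|_\delta|\cL_j|_\delta\lesssim\delta^{-5\epsilon}|\cI(P,\cL)|_\delta$. Since $5\epsilon<u$, we are done.
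\end{proof}

\begin{proof}[Proof of Corollary \ref{c:question}]
The pair $(1,t)$ lies in $\Omega$, with $\theta=g=\tfrac12$ and $c=(2-t)/6$. Thus $u=5\epsilon/c$. Let $E=\cI(P,\cL)$. Since $|P|_\delta\lesssim\delta^{-1-\epsilon}$ and $|\cL|_\delta\leq\delta^{-1}$, the set $E$ satisfies \eqref{Elarge}, and both $|E|_\delta/|P|_\delta$ and $|E|_\delta/|\cL|_\delta$ are at least $\delta^{3\epsilon-1/2}$. Now apply Theorem \ref{t:general}.
\end{proof}

Both examples in Proposition \ref{p:examples} rely on the following observation.

\begin{lemma}\label{l:noclique}
Let $0<4u\leq a\leq1$, and let $\delta$ be small. Let $P'\subset(\delta^a\Z\times\R)\cap[0,1]^2$, and let $\cL'$ be a set of lines with slopes and intercepts in $[-1,1]$. If $|P'|_\delta\geq\delta^{u-a}$ and $|\cL'|_\delta\geq\delta^{-7u}$, then $P'\times\cL'$ is not a $(\delta,\delta^u)$-clique.
\end{lemma}

\begin{proof}
Suppose that it is. Discretising as in Section \ref{s:main} gives a graph $G\subset\cP\times\cT$ with $|G|\gtrsim\delta^u|\cP||\cT|$. By Cauchy-Schwarz, there are $\gtrsim\delta^{2u}|\cP|^2|\cT|$ triples $(p,p',\ell)$ with $p,p'\in G(\ell)$.

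Given $p$ and $\ell$, there are $\lesssim\delta^{4u-a}$ choices of $p'$ with $|p_1-p_1'|\leq\delta^{4u}$. Given $p$ and $p'$ with $|p_1-p_1'|>\delta^{4u}$, there are $\lesssim\delta^{-4u}$ choices of $\ell$. So the number of triples is
\[ \lesssim\delta^{4u-a}|\cP||\cT|+\delta^{-4u}|\cP|^2\lesssim\delta^{3u}|\cP|^2|\cT|, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
(a) Let $P=(\delta^{s-1}\Z\cap[0,1])\times[0,1]$. Let $\cL$ consist of the lines with slopes in $\delta^{t-1}\Z\cap[0,1]$ and intercepts in $[-1,1]$. For a disc $B$ of radius $r\in[\delta,1]$,
\[ |P\cap B|_\delta\lesssim(r/\delta)(1+r\delta^{1-s})\lesssim(r/\delta)^s, \]
and the same computation applies to $\cL$. Each point of $P$ lies on a line of each slope, so $|\cI(P,\cL)|_\delta\gtrsim\delta^{-s}\delta^{1-t}$. Since $f(s,t)\geq s+t-1$, sets satisfying \eqref{sizes} have $|P'|_\delta\geq\delta^{u+1-s}$ and $|\cL'|_\delta\geq\delta^{u+1-t}\geq\delta^{-7u}$. By Lemma \ref{l:noclique} with $a=s-1$, they do not form a $(\delta,\delta^u)$-clique.

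(b) Let $P=(\delta^{1/2}\Z\cap[0,1])\times[0,\delta^{1/2}]$, which is a Katz-Tao $(\delta,1,O(1))$-set with $|P|_\delta\sim\delta^{-1}$. Let $\cL$ consist of the lines with slopes in $[0,c_0\delta^{1/2}]$ and intercepts in $[-\delta^{1/2},\delta^{1/2}]$. If the absolute constant $c_0>0$ is small enough, then $|\cL|_\delta\leq\delta^{-1}$. Again each point of $P$ lies on a line of each slope, so $|\cI(P,\cL)|_\delta\gtrsim\delta^{-3/2}$. Lemma \ref{l:noclique} with $a=\tfrac12$ and $u=\tfrac1{16}$ completes the proof.
\end{proof}

\end{document}
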